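\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbb K}

\begin{document}

\title[Components of locally minimal groups]{The Connected Component of a Sequentially Complete Locally Minimal Group: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dikranjan, He and Peng proved that the connected component of a locally precompact, sequentially complete, locally minimal Abelian group has the same weight as the component of the completion, and that the two components coincide if this weight is not Ulam-measurable. Their proof is a reduction to a theorem of Dikranjan and Tkachenko on minimal groups. We give a short direct proof which uses only textbook facts. It shows also that the first component is always dense in the second. The same argument applies to precompact nilpotent groups, and this answers two questions of Dikranjan, He and Peng.
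\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Notation and terminology}
Topological groups are Hausdorff. Outside \S\ref{final} they are Abelian and written additively, and LCA stands for locally compact Abelian. The symbols $w(G)$, $c(G)$ and $\widetilde G$ stand for the weight, the identity component and the completion of $G$. The group $G$ is \emph{(locally) precompact} if $\widetilde G$ is (locally) compact, and \emph{sequentially complete} if it is sequentially closed in $\widetilde G$. It is \emph{locally minimal} \cite{MP} if it has a neighbourhood $V$ of $0$ with the following property: a continuous isomorphism of $G$ onto a topological group is open as soon as it maps $V$ onto a neighbourhood of $0$. It is \emph{minimal} if one can take $V=G$.

We write $\Z_2$ and $\Q_2$ for the $2$-adic integers and the $2$-adic numbers. The Pontryagin dual $\K$ of the discrete group $\Q$ is compact, connected, metrizable and divisible. Subproducts of a product of groups are regarded as subgroups; thus $\K^A\le\K^I$ for $A\subseteq I$. The cardinal $|I|$ is \emph{Ulam-measurable} if $I$ carries a countably complete free ultrafilter. Finite sets count as countable.

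\subsection{Historical background}
Dikranjan and Tkachenko \cite{DTk} proved Theorem A below for minimal groups. Dikranjan and Uspenskij \cite{DU} showed that the restriction on the weight cannot be removed: each Ulam-measurable cardinal is the weight of a non-compact, connected, sequentially complete minimal Abelian group. For the positive result they refer to the three-step proof in \cite{DTk}, which they describe as ``quite long and heavy''.

The general case is due to Dikranjan, He and Peng \cite{DHP}, who deduce it from the minimal case. For this they construct large minimal subgroups, and they control the weights of their components by means of dimension theory and superfluous subgroups of the dual. To pass from precompact to locally precompact groups they factor out a lattice and apply the sequence lifting theorem of Varopoulos.

\subsection{Main results}
Our purpose is to prove the main theorem of \cite{DHP} directly, with neither the minimal case nor the reduction to it.

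\begin{theoremA}
Suppose that the Abelian group $G$ is locally precompact, sequentially complete and locally minimal. Then $c(G)$ is dense in $c(\widetilde G)$, and
\begin{itemize}
\item[(a)] $w(c(G))=w(c(\widetilde G))$;
\item[(b)] $c(G)=c(\widetilde G)$ whenever $w(c(G))$ is not Ulam-measurable.
\end{itemize}
\end{theoremA}

Items (a) and (b) form the theorem of \cite{DHP}. The density assertion, which implies (a), comes out of the proof. It was known for countably compact groups \cite{D}.

Duality lets us work in a product $\R^m\times\K^I\times D$ with $D$ profinite. The main simplification is that $D$ can be removed without any appeal to minimality. Multiplication by $n!$ sends $D$ uniformly to $0$, while it maps a divisible group onto itself. So a dense sequentially closed subgroup of $M\times D$ contains $M$ whenever $M$ is divisible and metrizable (Lemma \ref{factorial}). This takes care of $D$, of $\R^m$ and of countably many copies of $\K$ at once. Local minimality is needed only for the remaining copies of $\K$, and there the single prime $2$ suffices (Lemma \ref{cocountable}).

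Several ingredients come from earlier work. The passage to powers of $\K$ and the sequential density of the $p$-adic part of a compact connected group occur in \cite[Proposition 2.7 and Theorem 2.9]{DTk}; for the contents of \cite{DTk} we rely on the accounts in \cite{DU,DHP}. The Baire category step is a variant of the one in \cite[Lemma 2.14]{DU}. The ultrafilter argument is classical, in the tradition of Ulam \cite{Ul} and Mazur \cite{Ma}. Dikranjan and Luk\'acs \cite[\S3]{DL} obtained the conclusion of Lemma \ref{factorial} for dense hereditarily locally pseudocompact subgroups of $\R\times D$. They did so by projecting a separable closed subgroup, a device that we use in Proposition \ref{dense}.

Section \ref{prelim} contains two standard preparatory lemmas, and Section \ref{products} the two lemmas just described. Theorem A is proved in Section \ref{proof}. Section \ref{final} treats nilpotent groups.

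\section{Preliminaries}\label{prelim}

Besides Pontryagin duality, the structure of divisible groups and the Baire category theorem, we use the following textbook facts.

\begin{fact}\label{facts}\hfill
\begin{itemize}
\item[(a)] Every LCA group has an open subgroup of the form $\R^m\times L_0$ with $L_0$ compact \cite[(24.30)]{HR}.
\item[(b)] If $\varphi$ is an open continuous homomorphism of a locally compact group $L$ onto $L'$, then $\varphi(c(L))$ is dense in $c(L')$ \cite[(7.12)]{HR}.
\item[(c)] A dense subgroup of a topological group has the same weight as the group \cite[\S5.2]{AT}. A separable regular space has weight at most $\mathfrak c=2^\omega$ \cite[\S1.5]{Eng}.
\item[(d)] The cardinal $\mathfrak c$ is not Ulam-measurable, and every cardinal above an Ulam-measurable one is Ulam-measurable \cite[Chapter 10]{J}.
\end{itemize}
\end{fact}

Local minimality will enter only through the next property, a one-prime form of the weak essentiality of \cite{DHP}.

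\begin{definition}
A subgroup $G$ of a topological group $L$ is \emph{$2$-essential} if $f^{-1}(G)\neq\{0\}$ for every continuous homomorphism $f\colon\Q_2\to L$.
\end{definition}

Both $2$-essentiality and sequential closedness clearly pass to inverse images under continuous homomorphisms, and in particular to intersections with subgroups. Density passes to inverse images under open maps.

The first lemma is a special case of the local minimality criterion of \cite{ACDD}. We include the usual argument.

\begin{lemma}\label{essential}
A locally minimal group $G$ is $2$-essential in $L=\widetilde G$.
\end{lemma}

\begin{proof}
Let $V$ witness local minimality, and choose a neighbourhood $U$ of $0$ in $L$ with $(U+U)\cap G\subseteq V$. Suppose that $f\colon\Q_2\to L$ is a continuous homomorphism with $f^{-1}(G)=\{0\}$. For large $k$, the group $N=f(2^k\Z_2)$ is a non-zero compact subgroup with $N\subseteq U$ and $N\cap G=\{0\}$. The quotient map $q\colon L\to L/N$ is injective on $G$, and $q(V)\supseteq q(U)\cap q(G)$ because $(U+N)\cap G\subseteq V$. By local minimality, $q$ maps $G$ homeomorphically onto $q(G)$. Now take a net in $G$ converging to a non-zero point of $N$. Its image under $q$ converges to $0$, hence so does the net itself, a contradiction.
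\end{proof}

\begin{lemma}\label{cover}
For every LCA group $L$ there is an open continuous homomorphism
\[
\pi\colon E=\R^m\times\K^I\times D\longrightarrow L
\]
such that $D$ is profinite, $|I|\le w(c(L))$ and $\pi(\R^m\times\K^I)=c(L)$.
\end{lemma}

\begin{proof}
Take $\R^m\times L_0$ as in Fact \ref{facts}(a), so that $c(L)=\R^m\times c(L_0)$. Let $X$ be the dual of $L_0$ and $t(X)$ its torsion subgroup. The divisible hull of $X$ has the form $\Q^{(I)}\oplus T$, where $T$ is torsion and $|I|\le|X/t(X)|=w(c(L_0))$. The dual $D$ of $T$ is profinite. Dual to the inclusion of $X$ in its hull is a continuous surjective homomorphism of compact groups $\K^I\times D\to L_0$. It is open, and it maps $\K^I$ onto $c(L_0)$ by Fact \ref{facts}(b). Let $\pi$ be its product with the identity of $\R^m$.
\end{proof}

\section{Sequentially closed subgroups of products}\label{products}

\begin{lemma}\label{factorial}
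Let $M$ be a divisible metrizable group and $D$ a profinite group. Then every dense sequentially closed subgroup $H$ of $M\times D$ contains $M$.
\end{lemma}

\begin{proof}
Fix a metric on $M$ and a point $x\in M$. For each $n\ge1$ the map $(a,d)\mapsto n!\,a$ is a continuous surjection of $M\times D$ onto $M$. So there is $(a_n,d_n)\in H$ such that $n!\,a_n$ is within $1/n$ of $x$. Moreover $n!\,d_n\to0$, since an open subgroup of index $k$ in $D$ contains $n!\,d_n$ for all $n\geq k$. Thus the elements $n!\,(a_n,d_n)$ of $H$ converge to $(x,0)$.
\end{proof}

\begin{lemma}\label{cocountable}
Let $H$ be a sequentially closed $2$-essential subgroup of $\K^I$, where $|I|$ is not Ulam-measurable. Then $\K^{I\setminus F}\le H$ for some countable $F\subseteq I$.
\end{lemma}

\begin{proof}
Call $A\subseteq I$ \emph{small} if $\K^{A\setminus F}\le H$ for some countable $F$. Singletons and subsets of small sets are small. Countable unions of small sets are small too: if $H$ contains $\K^{Y_n}$ for all $n\in\N$, then it contains every $x\in\K^{\bigcup_nY_n}$, since $x$ is the limit of its restrictions to the sets $Y_0\cup\dots\cup Y_n$.

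Suppose that $I$ is not small. Every non-small set $A$ splits into two disjoint non-small sets, since otherwise $\{Y\subseteq I: A\setminus Y\text{ is small}\}$ would be a countably complete free ultrafilter on $I$. By repeated splitting we obtain pairwise disjoint non-small sets $A_n$, $n\in\N$. In particular, $\K^{A_n}\not\le H$ for every $n$.

Fix a non-trivial continuous character $\chi$ of $\Q_2$, and define a continuous homomorphism $j\colon\Q_2\to\K$ by $j(s)(r)=\chi(rs)$ for $r\in\Q$. No non-zero $r$ annihilates $j(\Q_2)$, so $j(\Q_2)$ is dense in the metrizable group $\K$. Approximating in each coordinate, we see that every point of $\K^{A_n}$ is the limit of a sequence in $j(\Q_2)^{A_n}$. As $H$ is sequentially closed, there is $x_n\in\Q_2^{A_n}$ with $j\circ x_n\notin H$.

Define a continuous homomorphism $f\colon\Q_2^\N\to\K^I$ by
\[
f(t)(i)=
\begin{cases}
j(t_n\,x_n(i)) & \text{if } i\in A_n,\\
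0 & \text{if } i\notin\bigcup_nA_n.
\end{cases}
\]
The subgroup $B=f^{-1}(H)$ of the completely metrizable group $\Q_2^\N$ is sequentially closed, hence closed. It contains none of the unit vectors $e_n$, because $f(e_n)=j\circ x_n$.

For each $t\in\Q_2^\N$, the closed subgroup $\{s\in\Q_2: st\in B\}$ of $\Q_2$ is non-zero, by $2$-essentiality applied to $s\mapsto f(st)$. So it contains $s\Z_2$ for some $s\ne0$, and hence $2^k$ for some $k\in\N$. Therefore $\Q_2^\N=\bigcup_{k}2^{-k}B$. By the Baire category theorem, one of the closed subgroups $2^{-k}B$ is open, and then so is $B$. This is impossible, since $e_n\to0$ and $e_n\notin B$.
\end{proof}

\section{Locally minimal sequentially complete groups: proof of Theorem A}\label{proof}

In the next two propositions $G$ is a dense, sequentially closed, $2$-essential subgroup of an LCA group $L$. We take $\pi\colon E=\R^m\times\K^I\times D\to L$ from Lemma \ref{cover}. Then $H=\pi^{-1}(G)$ is dense, sequentially closed and $2$-essential in $E$. For $F\subseteq I$ we put $M_F=\R^m\times\K^F$.

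\begin{proposition}\label{contains}
If $w(c(L))$ is not Ulam-measurable, then $c(L)\le G$.
\end{proposition}

\begin{proof}
Since $|I|\le w(c(L))$, Lemma \ref{cocountable} applies to $H\cap\K^I$ and gives a countable $F\subseteq I$ with $\K^{I\setminus F}\le H$. Hence $H=\K^{I\setminus F}\times H_1$, where $H_1=H\cap(M_F\times D)$ is dense and sequentially closed in $M_F\times D$. The group $M_F$ is divisible and metrizable, so $M_F\le H_1$ by Lemma \ref{factorial}. Thus $\R^m\times\K^I\le H$, and applying $\pi$ gives $c(L)\le G$.
\end{proof}

For arbitrary weights we apply this to separable closed subgroups.

\begin{proposition}\label{dense}
The subgroup $c(G)$ is dense in $c(L)$.
\end{proposition}

\begin{proof}
As $\pi(c(H))\le c(G)$, it suffices to show that $c(H)$ is dense in $c(E)=\R^m\times\K^I$. So let $F\subseteq I$ be finite and let $\rho\colon E\to M_F$ be the projection. We must show that $\rho(c(H))$ is dense in $M_F$.

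Since $M_F$ is second countable, $H$ has a countable subgroup $S$ with $\rho(S)$ dense in $M_F$. Let $E'$ be the closure of $S$ in $E$. Then $w(E')\le\mathfrak c$, and $H\cap E'$ is dense, sequentially closed and $2$-essential in $E'$. Proposition \ref{contains}, applied to this pair, gives $c(E')\le H$, whence $c(E')\le c(H)$.

The projection $\rho$ has compact kernel, so it is a closed map. Its restriction $E'\to M_F$ is therefore closed and surjective, hence a quotient homomorphism, hence open. By Fact \ref{facts}(b), $\rho(c(E'))$ is dense in the connected group $M_F$.
\end{proof}

\begin{proof}[\bf Proof of Theorem A]
By Lemma \ref{essential}, both propositions apply to $G$ and $L=\widetilde G$. Proposition \ref{dense} says that $c(G)$ is dense in $c(\widetilde G)$, and (a) follows by Fact \ref{facts}(c). If the common weight is not Ulam-measurable, then $c(\widetilde G)\le G$ by Proposition \ref{contains}, so $c(G)=c(\widetilde G)$.
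\end{proof}

\section{Final comments}\label{final}

Examples in \cite[\S6]{DHP} show that Theorem A fails for locally precompact nilpotent groups. For precompact nilpotent groups, item (a) is obtained there when $c(G)$ is non-trivial. The remaining case of (a), and item (b), are posed as Questions 6.7 and 6.8. Both have a positive answer, because our argument does not need $D$ to be commutative.

\begin{theorem}
The conclusions of Theorem A hold for every precompact, sequentially complete, locally minimal nilpotent group $G$.
\end{theorem}

\begin{proof}
The completion of $G$ is compact and nilpotent. We use two known facts about a compact nilpotent group $L$. First, $c(L)$ is central \cite[Fact 6.6]{DHP}. Second, as in every compact group, $L=c(L)D$ for some closed profinite subgroup $D$ (Lee's supplement theorem \cite[Theorem 9.41]{HM}). Let us check the four lemmas in this setting.

In Lemma \ref{essential} we only need $N$ to be normal. The divisible group $f(\Q_2)$ has trivial image in the profinite group $L/c(L)$, so $N$ is central.

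Lemma \ref{cover}, applied to the compact Abelian group $c(L)$, gives a continuous surjective homomorphism $\sigma\colon\K^I\to c(L)$ with $|I|\le w(c(L))$. Then $\pi(x,d)=\sigma(x)d$ is a continuous homomorphism of the compact group $E=\K^I\times D$ onto $L$, hence open. So Lemma \ref{cover} holds for $L$, with $m=0$ and $D$ nilpotent.

Lemma \ref{factorial} holds for non-Abelian $D$, since an open normal subgroup of index $k$ contains all $n!$-th powers for $n\ge k$. Lemma \ref{cocountable} concerns only $\K^I$.

The proofs in \S\ref{proof} now apply as written, with compact nilpotent groups in place of LCA groups. Note that the subgroup $E'$ of $\K^I\times D$ is again compact and nilpotent.
\end{proof}

We do not know whether local precompactness can be omitted from Theorem A; this is \cite[Question 6.9]{DHP}.

\end{document}
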